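\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{coroll}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathbb G}
\newcommand{\W}{\mathbb W}
\newcommand{\K}{\mathbb K}
\newcommand{\sL}{\mathbb L}
\newcommand{\g}{\mathfrak g}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fw}{\mathfrak w}
\newcommand{\en}{\mathfrak{en}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\spn}{span}

\title[Burgers' type equations in Carnot groups of arbitrary step]{Distributional solutions of Burgers' type equations for intrinsic graphs in Carnot groups of arbitrary step}
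\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\G=\W\cdot\sL$ be a Carnot group of any step, with $\sL$ one-dimensional. We prove that the broad* solutions of $D^\phi\phi=\omega$ are exactly its continuous renormalized solutions. Their graphs are all $C^1_{\rm H}$-regular if and only if $\G$ has no Engel-type quotient transversal to $\sL$. For a single equation of the system, all continuous distributional solutions are renormalized if and only if its direction and $\sL$ generate a group of step at most 2. This extends a theorem of Antonelli, Di Donato and Don to groups of unbounded step, and answers negatively their question on the Engel group.

As by-products, we characterize the semigenerated Carnot algebras of every step, and we construct a continuous weak solution of the two-dimensional Burgers equation that violates the entropy equalities.
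\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Carnot groups are the infinitesimal models of sub-Riemannian geometry. The regular hypersurfaces of their geometric measure theory are the $C^1_{\rm H}$-hypersurfaces, that is, the local level sets of functions with continuous and nonvanishing horizontal gradient. In step 2 they are the building blocks of the boundaries of finite perimeter sets \cite{FSSC}.

Such a hypersurface is locally an intrinsic graph $\{w\cdot\phi(w):w\in U\}$. Here $\G=\W\cdot\sL$ is a splitting with $\sL=\exp(\R X_1)$, and $\phi\colon U\subseteq\W\to\sL$ is continuous. The function $\phi$ solves a Burgers' type system $D^\phi\phi=\omega$, with one equation $D^\phi_W\phi=\omega_W$ for each $W\in H_0:=\Lie(\W)\cap V_1$, where $V_1$ is the first layer. The system can be read in distributions, along all characteristics (broad sense), or along some characteristic through each point (broad* sense); see Section~\ref{sec:prel}. After the work \cite{ASCV,BSC} on Heisenberg groups, the following was obtained.

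\begin{theorem}[\cite{ADDLD,ADD}]\label{thm:old}
Let $\G$ have step 2. For a continuous $\phi$ the following are equivalent, where $\omega$ denotes a continuous datum.
\begin{itemize}
\item[(a)] The graph of $\phi$ is a $C^1_{\rm H}$-hypersurface with tangents complemented by $\sL$.
\item[(b)] $\phi$ is uniformly intrinsically differentiable.
\item[(c)] $\phi$ is intrinsically differentiable, with continuous intrinsic gradient $\omega$.
\item[(d)] Near each point there are $C^1$ functions $\phi_\eps$ with $\phi_\eps\to\phi$ and $D^{\phi_\eps}\phi_\eps\to\omega$ uniformly.
\item[(e)] $D^\phi\phi=\omega$ in the broad sense.
\item[(f)] $D^\phi\phi=\omega$ in the broad* sense.
\item[(g)] $D^\phi\phi=\omega$ in the distributional sense.
\end{itemize}
\end{theorem}

The implication (g)$\Rightarrow$(f) is the main theorem of Antonelli, Di Donato and Don \cite{ADD}. They show that (g)$\Rightarrow$(b) fails in the Engel group. They leave open whether (g)$\Rightarrow$(f) holds there or elsewhere beyond step 2, whether the approximation in (d) can be made global, and whether bounded data characterize intrinsic Lipschitz graphs in step 2. In \cite{ADDLD} it is asked whether (c)$\Rightarrow$(b) holds in general.

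To answer these questions we add two items to the list.
\begin{itemize}
\item[(d')] There are $\phi_\eps\in C^\infty(U)$ with $\phi_\eps\to\phi$ and $D^{\phi_\eps}\phi_\eps\to\omega$ uniformly on all compact subsets of $U$.
\item[(r)] $D^\phi\phi=\omega$ in the renormalized sense: the equation holds in distributions after formal multiplication by any smooth function of $\phi$.
\end{itemize}
We also need two algebraic conditions. The \emph{Engel-type algebra} $\en^n$, $n\ge1$, of Le Donne and Moisala \cite{LDM} has basis $X,Y_i,T_i,Z$, $1\le i\le n$, and nontrivial brackets
\[
[Y_i,X]=T_i,\qquad [Y_i,T_i]=Z.
\]
The Engel algebra is $\en^1$. All quotient maps below preserve the layers.
\begin{itemize}
\item[(H)] $H_0$ is spanned by vectors $W$ such that the algebra $\Lie(X_1,W)$ generated by $X_1$ and $W$ has step at most 2.
\item[(N)] There is no quotient map $\pi\colon\g\to\en^n$ with $\pi(X_1)\notin\spn\{Y_1,\dots,Y_n\}$.
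\end{itemize}
Condition (H) holds for every splitting in step 2. It also holds in groups of every step, for instance in the groups of unipotent upper triangular matrices with $X_1$ an elementary matrix of the first layer.

\begin{theorem}\label{thm:main}
Let $\G=\W\cdot\sL$ be a Carnot group of arbitrary step, with $\sL=\exp(\R X_1)$.
\begin{enumerate}
\item Conditions {\rm(d), (d'), (f), (r)} are equivalent.
\item Conditions {\rm(a)--(f), (d'), (r)} are equivalent for all $\phi$ if and only if {\rm(N)} holds. If {\rm(N)} fails, then both {\rm(e)}$\Rightarrow${\rm(c)} and {\rm(c)}$\Rightarrow${\rm(b)} fail.
\item For $W\in H_0$, every continuous distributional solution of the single equation $D^\phi_W\phi=\omega_W$, with $\omega_W$ continuous, is a broad* solution if and only if $\Lie(X_1,W)$ has step at most 2.
\item If {\rm(H)} holds, all nine conditions are equivalent. Moreover, a continuous $\phi$ is then locally intrinsic Lipschitz if and only if the distribution $D^\phi\phi$ is in $L^\infty_{\rm loc}$.
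\item The implication {\rm(g)}$\Rightarrow${\rm(f)} fails if $\g$ has a quotient map onto the Engel algebra that does not annihilate $X_1$. It also fails in a six-dimensional group satisfying {\rm(N)}.
\end{enumerate}
\end{theorem}

Thus, for groups of rank 2 and for free groups, (g)$\Rightarrow$(f) holds precisely in step at most 2. The last example in (5) shows that (r) cannot be replaced by (g) in (2).

The proof has three parts. In Section~\ref{sec:flow} we rewrite (r) as a linear equation for the epigraph of $\phi$, in the spirit of the kinetic formulation \cite{LPT}, and then as a monotonicity property along flows. This gives (1). The approximation by level sets of a mollified characteristic function is borrowed from \cite{MV}. The equivalence of (d) and (f) in arbitrary step was known under an additional H\"older assumption \cite{ADDLD}.

Monotonicity leads to the semigroups generated by horizontal half-spaces, studied in \cite{BLD2,LDM}. Le Donne and Moisala proved that a Carnot algebra of step at most 3 is semigenerated if and only if it has no Engel-type quotient, and left higher steps open. In Section~\ref{sec:semi} we remove the restriction on the step by means of a Liouville argument. Item (2) then follows by a blow-up, as in \cite{FSSC,MV}.

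The negative statements in (3) and (5) come from a convex integration scheme, carried out in Section~\ref{sec:convex}. It follows the general pattern of \cite{Nash,DLS} and uses a Heisenberg version of the Mikado flows of \cite{DS}. From the PDE viewpoint, it gives a bounded continuous weak solution of
\begin{equation}\label{eq:burgers2}
\partial_pu+\partial_q(u^2/2)+\partial_z(u^3/6)=0
\end{equation}
that does not satisfy the entropy equalities. This is impossible in one space dimension \cite{Daf,ABC}. In several dimensions these equalities are a hypothesis of the regularity theory in \cite{ACCM}.

The statement on bounded data was known in Heisenberg groups \cite{BCSC} and in a subclass of step-2 groups \cite{DD2}. One problem remains open: for the full system we do not characterize the splittings for which (g)$\Rightarrow$(f) holds. Items (4) and (5) give a sufficient condition and a necessary one.

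\section{Preliminaries}\label{sec:prel}

\subsection{Carnot groups in graph coordinates}
Let $\G$ be a Carnot group with Lie algebra $\g=V_1\oplus\dots\oplus V_s$, identity $e$, dilations $\delta_r$ and homogeneous norm $\|\cdot\|$. We identify linear forms on $V_1$ with homomorphisms $\G\to\R$. We fix $0\ne X_1\in V_1$, $\sL=\exp(\R X_1)$, and a complementary homogeneous subgroup $\W$. Then $\Lie(\W)=H_0\oplus[\g,\g]$, where $H_0$ is a hyperplane of $V_1$ not containing $X_1$.

We identify $\W\times\R$ with $\G$ by $(w,t)\mapsto w\exp(tX_1)$. The Haar measure is $dw\,dt$, and left-invariant fields are divergence free. For $W\in H_0$ let $W^{(k)}:=\ad_{X_1}^kW$, regarded as a left-invariant field on $\W$. Since $\exp(tX_1)\exp(\sigma W)=\exp(\sigma e^{t\ad_{X_1}}W)\exp(tX_1)$, we have
\begin{equation}\label{eq:fields}
X_1=\partial_t,\qquad W=\sum_{k\ge0}\frac{t^k}{k!}W^{(k)}\quad\text{on }\G.
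\end{equation}

\subsection{Notions of solution and of regularity}
Let $U\subseteq\W$ be open, let $\phi\colon U\to\R\equiv\sL$ be continuous, and let $\Phi(w):=(w,\phi(w))$. The projected vector fields of \cite{ADDLD} are
\[
D^\phi_W=\sum_{k\ge0}\frac{\phi^k}{k!}W^{(k)}.
\]
Their $C^1$ integral curves are called characteristics.

\begin{defi}
Let $W\in H_0$ and $\omega_W\in C(U)$. The equation $D^\phi_W\phi=\omega_W$ holds in the \emph{renormalized} sense if, for every $\eta\in C^\infty(\R)$,
\begin{equation}\label{eq:ren}
\sum_{k\ge0}W^{(k)}\big(\eta_k(\phi)\big)=\eta(\phi)\,\omega_W\quad\text{in }\mathcal D'(U),\qquad \eta_k(\tau):=\int_0^\tau\eta(t)\frac{t^k}{k!}\,dt.
\end{equation}
It holds in the \emph{distributional} sense if \eqref{eq:ren} holds for $\eta\equiv1$. In that case the left-hand side is, by definition, the distribution $D^\phi_W\phi$.

It holds in the \emph{broad} sense if $(\phi\circ\gamma)'=\omega_W\circ\gamma$ for every characteristic $\gamma$ of $D^\phi_W$. It holds in the \emph{broad*} sense if through every point there is a characteristic with this property, defined on a locally uniform interval $[-\delta,\delta]$ and with values in a locally fixed compact set.
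\end{defi}

For the system $D^\phi\phi=\omega$, the datum $\omega_W$ is linear in $W$. The equations are required for all $W\in H_0$, except in the broad* sense, where they are required for $W$ in a fixed basis.

Given $a_0\in U$ and $\omega(a_0)\in H_0^*$, define $\lambda\in V_1^*$ by
\begin{equation}\label{eq:lambda}
\lambda(W+bX_1):=b-\omega_W(a_0).
\end{equation}
Write $g_{a,a'}:=\Phi(a)^{-1}\Phi(a')$. The function $\phi$ is \emph{intrinsically differentiable} at $a_0$, with gradient $\omega(a_0)$, if $\lambda(g_{a_0,a'})=o(\|g_{a_0,a'}\|)$ as $a'\to a_0$. It is \emph{uniformly} so if $\lambda(g_{a,a'})=o(\|g_{a,a'}\|)$ as $a,a'\to a_0$. The usual definitions have the norm of the $\W$-component of $g_{a,a'}$ on the right, which is equivalent. Finally, $\phi$ is \emph{locally intrinsic Lipschitz} if, for $a\neq a'$ near any given point, the dilate of $g_{a,a'}$ of norm one stays away from $\sL$.

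In every Carnot group, with the same $\omega$,
\begin{equation}\label{eq:known}
{\rm(a)}\Leftrightarrow{\rm(b)}\Rightarrow{\rm(c)}\Rightarrow{\rm(e)}\Rightarrow{\rm(f)}.
\end{equation}
See \cite{DD1} and \cite[Theorem 1.6 and Section 3]{ADDLD}; the last implication is Peano's theorem.

\subsection{Classical tools}
We use the following four results.
\begin{itemize}
\item[(T1)] \emph{Nagumo's theorem} \cite{Bony,Brezis}. Let $V$ be a smooth vector field and $F$ a closed set. Suppose that from each $p\in\partial F$ starts a curve in $F$ with initial velocity $V(p)$. Then the forward flow of $V$ maps $F$ into $F$.
\item[(T2)] \emph{Krener's theorem} \cite[Theorem 8.1]{AS}. If $\mathcal F$ generates the Lie algebra of a Lie group, there are $A_1,\dots,A_n\in\mathcal F$ such that $\{\exp(t_1A_1)\cdots\exp(t_nA_n):0<t_i<1\}$ has nonempty interior.
\item[(T3)] \emph{Propagation of minima} \cite{Bony,Hill}. Let $A_i,B$ be smooth vector fields, and let $P\ge0$ be smooth with $(\sum_iA_i^2+B)P=0$. Then $\{P=0\}$ is invariant under the forward flows of $\pm A_i$ and $B$.
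\item[(T4)] \emph{Dafermos' theorem} \cite{Daf}. Let $u$ be a continuous weak solution of $\partial_yu+\partial_\tau(u^2/2)=f$ in a planar domain. If $|f|\le M$, then $u$ is $M$-Lipschitz along every characteristic. If $f$ is continuous, then $u$ has derivative $f$ along every characteristic.
\end{itemize}

\section{Reduction of the equation to monotonicity along flows}\label{sec:flow}

Let $\Omega:=U\times\R$ and $E:=\{(w,t)\in\Omega:t>\phi(w)\}$. Closures are taken in $\Omega$. By continuity, $E$ is the interior of $\overline E$, and $\overline E\setminus E$ is the graph, which is a null set. The measure $\mu:=X_1\chi_E=\Phi_\#(dw)$ has the graph as its support. Functions on $U$ are regarded as functions on $\Omega$ independent of $t$.

\begin{lem}\label{lem:kin}
Let $\mathcal T:=W\chi_E+\omega_W\mu$. Then $D^\phi_W\phi=\omega_W$ holds in the renormalized sense if and only if $\mathcal T=0$. It holds in the distributional sense if and only if $\langle\mathcal T,\zeta\rangle=0$ for all $\zeta\in C^\infty_c(\Omega)$ such that $X_1\zeta=0$ near the graph.
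\end{lem}

\begin{proof}
For $\xi\in C_c^\infty(U)$ and $\eta\in C_c^\infty(\R)$, formula \eqref{eq:fields} gives
\begin{equation}\label{eq:test}
\langle W\chi_E,\xi\eta\rangle=-\sum_k\int_U\big(\eta_k(+\infty)-\eta_k(\phi)\big)W^{(k)}\xi\,dw
=-\Big\langle\sum_kW^{(k)}\eta_k(\phi),\xi\Big\rangle.
\end{equation}
Moreover $\langle\omega_W\mu,\xi\eta\rangle=\int\eta(\phi)\omega_W\xi\,dw$. Products $\xi\eta$ span a dense set of test functions, and the first claim follows.

For the second, $\mathcal T$ is supported on the graph. The functions $\zeta$ in the statement are those that agree near the graph with some $\xi\in C^\infty_c(U)$. So it suffices to take $\eta=1$ on a large interval in \eqref{eq:test}.
\end{proof}

If $\W$ is replaced by another complement of $\sL$, the same graph is parametrized by a new continuous function, and $W$ is replaced by $W+cX_1$ for some constant $c$. Since $\mathcal T=(W+cX_1)\chi_E+(\omega_W-c)\mu$, both notions are unchanged, up to subtracting $c$ from the datum.

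\begin{lem}\label{lem:mono}
Let $W\in H_0$, $b\in C^\infty(U)$ and $V:=W+bX_1$. The following are equivalent.
\begin{itemize}
\item[(i)] $W\chi_E+b\mu\ge0$.
\item[(ii)] The forward flow of $V$ in $\Omega$ maps $\overline E$ into $\overline E$.
\item[(iii)] From each point $p$ of the graph starts a curve in $\overline E$ with initial velocity $V(p)$.
\end{itemize}
\end{lem}

\begin{proof}
The equivalence of (ii) and (iii) is (T1). The field $V$ is divergence free and $V\chi_E=W\chi_E+b\mu$. So (i) means that $\chi_E\circ\mathrm{Fl}_\sigma\ge\chi_E$ almost everywhere for each $\sigma>0$, where $\mathrm{Fl}$ is the flow. This follows from (ii). Conversely, it implies that the open set $E\cap\mathrm{Fl}_\sigma^{-1}(\Omega\setminus\overline E)$ is null, hence empty, and (ii) follows by continuity.
\end{proof}

\begin{prop}\label{prop:equiv}
In every Carnot group, {\rm(d), (d'), (f)} and {\rm(r)} are equivalent, with the same datum. This holds for the system and for each single equation.
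\end{prop}

\begin{proof}
(r)$\Rightarrow$(d'). Let $\rho_\eps\ge0$ be a smooth function of integral one, positive exactly on the Euclidean ball $B_\eps$ in exponential coordinates. Put $\theta_\eps(p):=\int\rho_\eps(pg^{-1})\chi_E(g)\,dg$. Fix $U'\Subset U$ and $R>\sup_{U'}|\phi|+1$. This convolution commutes with left-invariant fields. Hence, on $U'\times[-R,R]$ and for small $\eps$, Lemma~\ref{lem:kin} gives
\[
X_1\theta_\eps(p)=\int\rho_\eps(pg^{-1})\,d\mu(g),\qquad
W\theta_\eps(p)=-\int\rho_\eps(pg^{-1})\,\omega_W(g)\,d\mu(g).
\]
The function $\theta_\eps$ is nondecreasing in $t$, equal to $0$ at $t=-R$ and to $1$ at $t=R$. If $\theta_\eps(p)=1/2$, the connected open set $B_\eps p$ meets both $E$ and its complement. It therefore meets the graph, and $X_1\theta_\eps(p)>0$.

So $\{\theta_\eps=1/2\}$ is the graph of a smooth function $\phi_\eps$ on $U'$, and $\phi_\eps\to\phi$ uniformly. Differentiating $\theta_\eps(w,\phi_\eps(w))=1/2$ gives $D_W^{\phi_\eps}\phi_\eps=-W\theta_\eps/X_1\theta_\eps$. This is an average of $\omega_W$ over $B_\eps p$, so it converges uniformly to $\omega_W$. An exhaustion of $U$, together with cutoff functions, gives (d').

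(d')$\Rightarrow$(d) is trivial.

(d)$\Rightarrow$(f). The fields $D_W^{\phi_\eps}$ are locally uniformly bounded, so their integral curves $\gamma_\eps$ through a given point exist for a locally uniform time. By Arzel\`a--Ascoli they subconverge to a characteristic of $D^\phi_W$. The identity $\phi_\eps(\gamma_\eps(\sigma))-\phi_\eps(\gamma_\eps(0))=\int_0^\sigma(D_W^{\phi_\eps}\phi_\eps)\circ\gamma_\eps$ passes to the limit.

(f)$\Rightarrow$(r). Let $b\ge\omega_W$ be smooth. Given $a\in U$, let $\gamma$ be a characteristic through $a$ as in the broad* condition. The curve
\[
\sigma\mapsto\big(\gamma(\sigma),\ \phi(\gamma(\sigma))+\sigma(b-\omega_W)(a)\big),\qquad\sigma\ge0,
\]
lies in $\overline E$ and has initial velocity $W+bX_1$. By Lemma~\ref{lem:mono}, $W\chi_E+b\mu\ge0$. Letting $b\to\omega_W$ locally uniformly gives $\mathcal T\ge0$. Reversing the characteristics, the same argument applies to $-W$ and $-\omega_W$ and gives $\mathcal T\le0$. Finally, $\mathcal T$ is linear in $W$, so a basis suffices.
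\end{proof}

In particular the broad* condition depends neither on the basis nor on $\W$.

\begin{prop}\label{prop:step2}
Suppose that $\Lie(X_1,W)$ has step at most 2. If $D^\phi_W\phi=\omega_W$ in distributions with $\omega_W$ continuous, then this holds in the broad and in the renormalized sense. If instead $|D^\phi_W\phi|\le M$ in distributions, then $\phi$ is $M$-Lipschitz along the characteristics of $D^\phi_W$.
\end{prop}

\begin{proof}
Here $W^{(2)}=0$ and $[W,W^{(1)}]=0$. The case $W^{(1)}=0$ is elementary. Otherwise, take measure-preserving coordinates $(y,\tau,x')$ on $\W$ with $W=\partial_y$ and $W^{(1)}=\partial_\tau$. Then $D^\phi_W\phi=\partial_y\phi+\partial_\tau(\phi^2/2)$.

As in \cite[Lemma 3.1]{ADD}, test with $\xi(y,\tau)$ times an approximate identity in $x'$. By continuity, the equation, or the bound, holds on every plane $x'=\mathrm{const}$. Characteristics stay in these planes, so (T4) applies. A broad solution is broad*, hence renormalized by Proposition~\ref{prop:equiv}.
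\end{proof}

\section{Semigroups generated by horizontal half-spaces}\label{sec:semi}

For $0\ne\lambda\in V_1^*$, let $S_\lambda$ be the closed semigroup generated by $\exp\{A\in V_1:\lambda(A)\ge0\}$. The algebra $\g$ is \emph{semigenerated} if $S_\lambda=\{g\in\G:\lambda(g)\ge0\}$ for all $\lambda$. Put
\[
\fw:=\{A\in\g:\exp(\R_+A)\subseteq S_\lambda\},\qquad \fe:=\fw\cap(-\fw),\qquad \fe_k:=\fe\cap V_k.
\]
By \cite[Section 2]{LDM}, $\fw$ is a closed convex cone, $\fe$ is a homogeneous subalgebra, and both are invariant under $\Ad_g$ for $g\in\exp\fe$. From now on $\lambda(X_1)=1$ and $H:=V_1\cap\ker\lambda$. Thus $X_1\in\fw$ and $H\subseteq\fe$.

\begin{lem}\label{lem:liouville}
Let $A_1,\dots,A_r\in H$ and $B\in\fe_2$. If $\sum_i\ad_{A_i}^2X_1+[B,X_1]\in\fe$, then $[A_i,X_1]\in\fe$ for every $i$.
\end{lem}

\begin{proof}
Let $\K\subseteq\exp\fe$ be the homogeneous subgroup whose Lie algebra is generated by the $A_i$ and $B$. Let $\ell\in\g^*$ be nonnegative on $\fw$, so that it vanishes on $\fe$. The polynomial $P(g):=\ell(\Ad_gX_1)$ is nonnegative on $\K$. With $\mathcal L:=\sum_iA_i^2+B$ we have
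\[
\mathcal LP(g)=\ell\Big(\Ad_g\Big(\sum_i\ad^2_{A_i}X_1+[B,X_1]\Big)\Big)=0.
\]

Suppose that $P$ has homogeneous degree $d\ge1$. Its top part $P_d=\lim_{r\to\infty}r^{-d}P\circ\delta_r$ is nonnegative and vanishes at $e$. It satisfies $\mathcal LP_d=0$, because $\mathcal L$ is homogeneous. By (T3) and (T2), $P_d$ vanishes on an open subset of $\K$, hence identically, a contradiction.

So $P$ is constant, and $\ell([A_i,X_1])=A_iP(e)=0$. As $\ell$ is arbitrary, the bipolar theorem gives $\pm[A_i,X_1]\in\fw$.
\end{proof}

\begin{prop}\label{prop:semi}
If {\rm(N)} holds and $\lambda(X_1)=1$, then $S_\lambda=\{\lambda\ge0\}$.
\end{prop}

\begin{proof}
\emph{Step 1: $V_2\subseteq\fe$.} Let $K:=\{A\in H:[A,X_1]\in\fe\}$. Since $V_2=[H,H]+[H,X_1]$, we must show that $K=H$. Otherwise, write $H=K\oplus H'$ with $n:=\dim H'\ge1$.

By Lemma~\ref{lem:liouville}, the compact convex hull of $\{\ad_A^2X_1:A\in H',\ |A|=1\}$ does not meet the subspace $\fe_3+[\fe_2,X_1]$. Hence some $\ell\in V_3^*$ vanishes on this subspace and is positive on that hull. As $[H,\fe_2]\subseteq\fe_3$, the form $\ell$ vanishes on $[V_1,\fe_2]$. Together with $[V_1,K]\subseteq\fe_2$, this shows that
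\[
\mathfrak i:=K\oplus\fe_2\oplus\ker\ell\oplus V_4\oplus\dots\oplus V_s
\]
is an ideal.

The form $q(A,A'):=\ell([A,[A',X_1]])$ on $H$ is symmetric, by the Jacobi identity and $[H,H]\subseteq\fe_2$. It is positive definite on $H'$. Choose a $q$-orthonormal basis $Y_1,\dots,Y_n$ of $H'$, and choose $A_0\in H'$ with $\ell([X_1,[A,X_1]])=q(A_0,A)$ for all $A\in H'$. In $\g/\mathfrak i$ put $X:=X_1-A_0$ and $T_i:=[Y_i,X]$, and let $Z$ be the class with $\ell(Z)=1$. Then
\[
[Y_i,Y_j]=0,\qquad [Y_j,T_i]=\delta_{ij}Z,\qquad [X,T_i]=0.
\]
The $T_i$ span $V_2/\fe_2$ and are independent by the second relation. So $\g/\mathfrak i=\en^n$, and the image $X+A_0$ of $X_1$ is not in $\spn\{Y_i\}$. This contradicts (N).

\emph{Step 2: $V_3=[H,V_2]$.} Otherwise, let $0\ne\ell\in V_3^*$ vanish on $[H,V_2]$. By the Jacobi identity it vanishes on $[X_1,[H,H]]$. Hence $\nu(A):=\ell(\ad_{X_1}^2A)$ is a nonzero linear form on $H$, and
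\[
\ker\nu\oplus\big([H,H]+[X_1,\ker\nu]\big)\oplus\ker\ell\oplus V_4\oplus\dots\oplus V_s
\]
is an ideal. Pick $A\in H$ with $\nu(A)=1$. The quotient is $\en^1$, with $X=A$, $Y_1=X_1+A$, $T_1=[X_1,A]$ and $Z=\ad_{X_1}^2A$. The image of $X_1$ is $Y_1-X$, again contradicting (N).

\emph{Step 3.} Let $\mathfrak h\subseteq\fe$ be the subalgebra generated by $H$ and $V_2$. By Step 2, the derivation $\ad_{X_1}$ maps these generators into $\mathfrak h$. So $\mathfrak h$ is an ideal containing $V_2$, and $\fe\supseteq H\oplus[\g,\g]$. Therefore $S_\lambda\supseteq\exp(\fe)\exp(\R_+X_1)\supseteq\{\lambda\ge0\}$. The reverse inclusion is clear.
\end{proof}

\begin{coroll}
A Carnot algebra of any step is semigenerated if and only if it has no Engel-type quotient.
\end{coroll}

\begin{proof}
If there is no such quotient, Proposition~\ref{prop:semi} applies to every $\lambda$, with any $X_1$ such that $\lambda(X_1)=1$. The converse is in \cite{LDM}: Engel-type algebras are not semigenerated, and semigeneration passes to quotients.
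\end{proof}

\section{Continuous solutions that are not renormalized}\label{sec:convex}

On $\R^5$, with coordinates $(y,t,z,p,q)$, consider the fields
\[
Y=\partial_y-t\partial_z,\quad T=\partial_t,\quad Z=\partial_z,\quad P=\partial_p,\quad Q=\partial_q.
\]
They are the left-invariant fields of $\mathbb H^1\times\R^2$, and their only nontrivial bracket is $[Y,T]=Z$. Let $\mathcal B$ be the algebra of smooth functions that are bounded together with all their iterated derivatives along these fields. A \emph{subsolution} is a map $M\in\mathcal B^3$ such that
\begin{equation}\label{eq:lin}
YM_1+TM_2=0,\qquad PM_1+QM_2+ZM_3=0.
\end{equation}
The goal of this section is the following result.

\begin{prop}\label{prop:wild}
There is a bounded continuous $u\colon\R^5\to\R$ such that $(u,u^2/2,u^3/6)$ is a uniform limit of subsolutions, and $u$ is not monotone on any line parallel to the $z$-axis.
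\end{prop}

To a subsolution we associate $\kappa=(\kappa_1,\kappa_2,\kappa_3)\in\mathcal B^3$ by
\[
M_1=\kappa_1,\qquad M_2=\kappa_1^2/2+\kappa_2,\qquad M_3=\kappa_1^3/6+\kappa_1\kappa_2+\kappa_3.
\]
We shall drive $\kappa_2$ and $\kappa_3$ to zero. Let $[M]$ be the supremum of $|\int M_i\,dz|$ over $i=1,2$ and over all segments parallel to the $z$-axis. We fix a smooth $\chi\ge0$, supported in $(-1,1)$, with $\sum_{j\in\Z}\chi(\cdot-j)=1$.

We start with fields concentrated in tubes around horizontal lines.

\begin{lem}\label{lem:tubes}
There are $C_0,N>0$ and maps $w_j=(w_j^1,w_j^2)\in\mathcal B^2$, $j\in\Z$, depending only on $(y,t,z)$, such that:
\begin{itemize}
\item[(i)] $Yw^1_j+Tw_j^2=0$;
\item[(ii)] $w_j$ is $N$-periodic in $z$, and its average in $z$ is the constant $(1,j)$;
\item[(iii)] $0\le w_j^1\le C_0$ and $|w_j^2-jw_j^1|\le w_j^1$;
\item[(iv)] $w_j$ and $w_{j+d}$ have disjoint supports for $d=1,2$.
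\end{itemize}
\end{lem}

\begin{proof}
Consider $\pi^{-1}(1/4-\tau^2-\zeta^2)^{-1/2}$ on the disc of radius $1/2$. Its integral in $\zeta$ is the indicator function of $|\tau|<1/2$. Convolving it with a radial mollifier, we get a smooth radial $\rho\ge0$, supported in the unit disc, with $\sum_{k\in\Z}\int\rho(\tau-k,\zeta)\,d\zeta=1$ for all $\tau$.

To each pair $(i,d)$ of integers with $|i|\le12$ and $d\in\{1,2\}$ assign a different odd prime, and let $N$ be the product of these primes. By the Chinese remainder theorem there is an integer $c$ such that each $i-2d^2c$ is a non-square modulo its prime, hence modulo $N$.

For $j,k,l\in\Z$ put $\tau=t-jy-k$ and $\zeta=z+jy^2/2+ky-cj-lN$. Define
\[
w_j:=N\sum_{k,l\in\Z}\rho(\tau,\zeta)\,(1,\ j+\zeta).
\]
At most two terms are nonzero at each point. We have $Y\tau=-j$, $T\tau=1$, $Z\tau=0$, $Y\zeta=-\tau$, $T\zeta=0$ and $Z\zeta=1$. Hence $w_j\in\mathcal B^2$, and the divergence of each term is $N(\zeta\partial_\tau\rho-\tau\partial_\zeta\rho)=0$. This proves (i). Items (ii) and (iii) follow from the properties of $\rho$.

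For (iv), suppose that a point lies in the supports of the terms $(j,k,l)$ and $(j+d,k',l')$, with coordinates $(\tau,\zeta)$ and $(\tau',\zeta')$. With $n:=k'-k$ we have $\tau-\tau'=dy+n$, and
\[
n^2+2d^2c+2d(l'-l)N=(\tau-\tau')^2-2d(\zeta'-\zeta).
\]
The left side is an integer $i$, and the right side shows that $|i|\le12$. Then $i-2d^2c\equiv n^2$ modulo $N$, contrary to the choice of $c$.
\end{proof}

\begin{lem}\label{lem:wave}
Let $f,s\in\mathcal B$ with $f\ge0$, let $a,b\in\R$, and let $\eps>0$. There is a subsolution $V$ with $[V]\le\eps$ whose value at each point is within $\eps$ of a vector
\begin{equation}\label{eq:ideal}
(v,\ v_2,\ -bv-av_2),\qquad v_2=-f+(s+\theta)v,\quad |v|\le C_0f,\quad|\theta|\le3.
\end{equation}
\end{lem}

\begin{proof}
Let $\beta_j:=f\,(\chi(s-j+1)-\chi(s-j))$; only finitely many of these functions are nonzero. We have $\sum_j\beta_j=0$, $\sum_jj\beta_j=f$ and $|\beta_j|\le f$. Moreover $-2<s-j<1$ wherever $\beta_j\ne0$.

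By Lemma~\ref{lem:tubes}(ii), the equation $Z^2\alpha_j=w_j-(1,j)$ has a unique $z$-periodic solution with zero average in $z$. It is obtained by a convolution in $z$, so $\alpha_j\in\mathcal B^2$ and $Y\alpha_j^1+T\alpha_j^2=0$.

For large $R$ let $\Theta:=(Ry,\ Rt,\ R^2(z+bp+aq))$. On functions composed with $\Theta$, the fields $Y,T,Z,P,Q$ act as $RY$, $RT$, $R^2Z$, $bR^2Z$, $aR^2Z$. Following the form of Rumin's operator \cite{Rumin}, define
\begin{gather*}
\gamma:=R^{-4}\sum_j\beta_j\,\alpha_j\circ\Theta,\qquad h:=Y\gamma_1+T\gamma_2,\qquad \psi:=(Z\gamma_1-Th,\ Z\gamma_2+Yh),\\
V:=(Z\psi_1,\ Z\psi_2,\ -P\psi_1-Q\psi_2).
\end{gather*}
Since $Y\psi_1+T\psi_2=Zh-[Y,T]h=0$, the map $V$ solves \eqref{eq:lin}.

The terms of $h$ in which $\alpha_j$ is differentiated cancel, so $h=R^{-4}\sum_j(Y\beta_j\,\alpha_j^1\circ\Theta+T\beta_j\,\alpha_j^2\circ\Theta)$. Consequently
\[
\psi=R^{-2}\sum_j\beta_j(Z\alpha_j)\circ\Theta+O(R^{-3}),
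\]
and the derivatives of the remainder along $Z,P,Q$ are $O(R^{-1})$. It follows that $[V]=O(R^{-2})$ and, uniformly on $\R^5$,
\[
(V_1,V_2)=\sum_j\beta_j\,w_j\circ\Theta-(0,f)+O(R^{-1}),\qquad V_3=-bV_1-aV_2+O(R^{-1}).
\]
At each point the indices with $\beta_j\ne0$ differ by at most 2. By Lemma~\ref{lem:tubes}(iv), at most one term of the last sum is nonzero there. Lemma~\ref{lem:tubes}(iii) now gives \eqref{eq:ideal}.
\end{proof}

The next lemma lowers $\kappa_2$ or $\kappa_3$ at every point of a prescribed region. This pointwise gain is what makes the limit continuous.

\begin{lem}\label{lem:round}
There is a constant $C_1\ge1$ with the following property. Let $k\in\{2,3\}$, let $M$ be a subsolution, let $g\in\mathcal B$ with $0\le g\le1$, and let $\eps>0$. Then there is a subsolution $M'$ with $[M'-M]\le\eps$ such that
\[
|\kappa'-\kappa|\le C_1\ \text{ on }\R^5,\qquad |\kappa'-\kappa|\le\eps\ \text{ on }\{g=0\},\qquad \kappa'_k\le\kappa_k-1\ \text{ on }\{g=1\}.
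\]
\end{lem}

\begin{proof}
Put $m:=v_2-\kappa_1v$. A direct computation shows that adding the vector \eqref{eq:ideal} to a subsolution changes $\kappa$ by
\begin{equation}\label{eq:incr}
\begin{gathered}
\Delta\kappa_1=v,\qquad\Delta\kappa_2=m-v^2/2,\\
\Delta\kappa_3=-(a+\kappa_1)m-(b+a\kappa_1+\kappa_1^2/2+\kappa_2)v-mv+v^3/3.
\end{gathered}
\end{equation}

For $i=(i_1,i_2)\in\Z^2$ let $f_i:=20\,g\,\chi(\kappa_1-i_1)\chi(\kappa_2-i_2)$, computed from the given $M$. Finitely many $f_i$ are nonzero, at most four of them at each point, and $\sum_if_i=20g$. We go through these indices one at a time. At step $i$ we add to the current subsolution the field given by Lemma~\ref{lem:wave}, with
\[
f=f_i,\qquad a=-\Lambda-i_1,\qquad b=\Lambda^2-ai_1-i_1^2/2-i_2,\qquad s=\kappa_1+\varsigma.
\]
Here and below $\kappa$ refers to the current subsolution, and $\Lambda$ and $\varsigma$ are specified later. We take the tolerances so small that the seminorms of the added fields, and the deviations of the actual increments of $\kappa$ from \eqref{eq:incr}, each sum to less than $\min\{\eps,1\}$.

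Where $f_i=0$, the increment \eqref{eq:incr} vanishes. So at a given point at most four steps matter. Write $x_1:=\kappa_1-i_1$ and $x_2:=\kappa_2-i_2$. Where $f_i\ne0$, these satisfy $|x_1|,|x_2|<1$ before the first step. With this notation $m=-f_i+(\varsigma+\theta)v$ and
\begin{equation}\label{eq:incr3}
\Delta\kappa_3=(\Lambda-x_1)m-(\Lambda^2-\Lambda x_1+x_1^2/2+x_2)v-mv+v^3/3.
\end{equation}
Below, $O(1)$ denotes a bound depending only on $C_0$. Since $|v|\le20C_0$, we have $x_1=O(1)$ throughout.

\emph{Case $k=2$.} Take $\Lambda=0$ and $\varsigma=0$. Then $\Delta\kappa_2=O(1)$, so $x_2=O(1)$ and $\Delta\kappa_3=O(1)$. Moreover
\[
\Delta\kappa_2=-f_i+\theta v-v^2/2\le-f_i+9/2.
\]
Where $g=1$, the total change of $\kappa_2$ is at most $-20+18+1=-1$.

\emph{Case $k=3$.} Take $\Lambda\ge1$ and $\varsigma=\Lambda+x_2/\Lambda$. By \eqref{eq:incr}, $|\Delta\kappa_2|/\Lambda\le O(1)(1+|x_2|/\Lambda)$. As only four steps matter, $x_2/\Lambda=O(1)$ throughout. Next,
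\[
(\Lambda-x_1)\varsigma-(\Lambda^2-\Lambda x_1+x_1^2/2+x_2)=-x_1x_2/\Lambda-x_1^2/2=O(1).
\]
Therefore \eqref{eq:incr3} becomes
\[
\Delta\kappa_3=\Lambda(-f_i+\theta v-v^2)+O(1)\le\Lambda(-f_i+9/4)+O(1).
\]
Where $g=1$, the total change of $\kappa_3$ is at most $-11\Lambda+O(1)$. This is at most $-1$ once $\Lambda$ is a large constant depending only on $C_0$. With this choice all increments are bounded in terms of $C_0$.
\end{proof}

Observe that for $\sigma>0$ the transformation
\begin{equation}\label{eq:scale}
M_i\mapsto\sigma^{-i}M_i(y,\sigma t,\sigma z,p/\sigma,q)
\end{equation}
preserves subsolutions and divides $\kappa_i$ by $\sigma^i$.

\begin{lem}\label{lem:squeeze}
Let $k\in\{2,3\}$, $c\in\R$ and $\sigma,L,\eps>0$. Let $M$ be a subsolution with $c<\inf\kappa_k$ and $\sup\kappa_k\le c+L\sigma^k$. Then there is a subsolution $M'$ with $[M'-M]\le\eps$ and
\[
c\le\kappa'_k\le c+4C_1\sigma^k,\qquad |\kappa_i'-\kappa_i|\le C_1L\sigma^i\quad(i=1,2,3).
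\]
\end{lem}

\begin{proof}
By \eqref{eq:scale} we may assume $\sigma=1$, and we may assume $L>4C_1$. Apply Lemma~\ref{lem:round} with $g$ a smooth function of $\kappa_k$, equal to $0$ where $\kappa_k\le c+2C_1$ and to $1$ where $\kappa_k\ge c+3C_1$. For a small tolerance, the new subsolution satisfies $c<\inf\kappa_k$ and $\sup\kappa_k\le c+\max\{L-1,4C_1\}$. We conclude after $\lceil L-4C_1\rceil\le L$ such applications.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:wild}]
Fix a small $\eta>0$. Say that a subsolution has \emph{size} $\delta$ if
\[
\delta^2\le\kappa_2\le4\delta^2,\qquad\eta\delta^3\le\kappa_3\le4\eta\delta^3.
\]
We claim that if $M$ has size $\delta$, there is $M'$ of size $\delta/2$ with $|M_1'-M_1|\le C\delta$ and $[M'-M]$ arbitrarily small. Here $C$ depends only on $C_1$ and $\eta$. By \eqref{eq:scale} we may take $\delta=1$.

First apply Lemma~\ref{lem:squeeze} with $k=3$, $c=\eta/4$, $\sigma^3=\eta/(32C_1)$ and $L=128C_1$. Afterwards $\kappa_3\in[\eta/4,3\eta/8]$. The change in $\kappa_2$ is at most $128C_1^2\sigma^2$, and we fix $\eta$ so that this is at most $1/2$. Thus $\kappa_2\in[1/2,9/2]$.

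Then apply the lemma with $k=2$, $c=1/4$ and $L=5/\sigma^2$, for a new $\sigma$ such that $4C_1\sigma^2\le3/4$ and $5C_1\sigma\le\eta/8$. Now $\kappa_2\in[1/4,1]$ and $\kappa_3\in[\eta/8,\eta/2]$. This proves the claim.

Starting from the constant $M^{(0)}=(0,1,\eta)$, we obtain subsolutions $M^{(n)}$ of size $2^{-n}$ with $[M^{(n)}-M^{(0)}]\le1$. The functions $M_1^{(n)}$ converge uniformly to a bounded continuous $u$, and $M^{(n)}\to(u,u^2/2,u^3/6)$ uniformly. On every segment parallel to the $z$-axis,
\[
\Big|\int u\,dz\Big|\le1,\qquad\Big|\int(u^2/2-1)\,dz\Big|\le1.
\]
If $u$ were monotone on a whole line, the first bound would force both of its limits at infinity to vanish. Then $u=0$ on that line, contradicting the second bound.
\end{proof}

\section{Main theorems}

Item (1) of Theorem~\ref{thm:main} is Proposition~\ref{prop:equiv}. We now prove the other items, beginning with (3) and (5).

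\begin{theorem}\label{thm:dist}
\begin{itemize}
\item[(i)] Let $W\in H_0$. All continuous distributional solutions of $D^\phi_W\phi=\omega_W$ with continuous datum are broad* solutions if and only if $\Lie(X_1,W)$ has step at most 2.
\item[(ii)] Suppose that $\pi\colon\g\to\en^1$ is a quotient map with $\pi(X_1)\neq0$. Then some continuous $\phi\colon\W\to\sL$ solves the system $D^\phi\phi=\omega$, with $\omega$ constant, in the distributional sense but not in the broad* sense.
\item[(iii)] Such a function also exists for a splitting of a six-dimensional Carnot group with no Engel-type quotient.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\g_6$ be the algebra with basis $X_1,Y,P,T,Q,Z$ and nontrivial brackets
\[
[X_1,Y]=T,\qquad[X_1,P]=Q,\qquad[Y,T]=[X_1,Q]=Z.
\]
It is stratified, with first layer $\spn\{X_1,Y,P\}$. The subgroup $\W$ with $H_0=\spn\{Y,P\}$ is the group $\mathbb H^1\times\R^2$ of Section~\ref{sec:convex}. In distributions,
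\[
D^\phi_Y\phi=Y\phi+T(\phi^2/2),\qquad D_P^\phi\phi=P\phi+Q(\phi^2/2)+Z(\phi^3/6).
\]
So the function $u$ of Proposition~\ref{prop:wild} is a distributional solution with datum zero.

\emph{The Engel group.} The subalgebras $\spn\{X_1,Y,T,Z\}$ and $\spn\{X_1,P,Q,Z\}$ are Engel algebras. Every Engel algebra with a marked nonzero horizontal vector is isomorphic to one of the two: to the first if that vector commutes with the second layer, and to the second otherwise. Let $u_0$ be the restriction of $u$ to $\{p=q=0\}$ in the first case, and to $\{y=t=0\}$ in the second. The subsolutions restrict as well, so $u_0$ is a distributional solution with datum zero.

Suppose that $u_0$ is a broad* solution. By Proposition~\ref{prop:equiv} and Lemmas~\ref{lem:kin} and~\ref{lem:mono}, its closed epigraph is invariant under right multiplication by $S_\lambda$, where $\lambda(X_1)=1$ and $\lambda$ vanishes on $Y$, respectively on $P$. We check that $-Z\in\fw$. In the first case, $e^{\sigma\ad_Y}X_1=X_1-\sigma T-\sigma^2Z/2\in\fw$ for all $\sigma$; divide by $\sigma^2$ and let $\sigma\to\infty$. In the second case, $e^{\sigma\ad_P}X_1=X_1-\sigma Q\in\fw$ for all $\sigma$, so $Q\in\fe$. Then $e^{\sigma\ad_Q}X_1=X_1-\sigma Z\in\fw$, and we conclude in the same way.

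Since $Z$ is central, it follows that $u_0$ is nondecreasing in $z$. This contradicts Proposition~\ref{prop:wild}.

\emph{Proof of {\rm(ii)}.} By Section~\ref{sec:flow}, changing $\W$ only adds a constant to the datum. So we may assume that $\W$ is the preimage of the domain of $u_0$. Put $\phi:=u_0\circ\pi$. Pulling back the smooth subsolutions shows that $D^\phi\phi=0$ in distributions. Characteristics of $\phi$ project to characteristics of $u_0$, so $\phi$ is not a broad* solution.

\emph{Proof of {\rm(i)}.} Sufficiency is Proposition~\ref{prop:step2}. Suppose that $\K:=\exp\Lie(X_1,W)$ has step at least 3. It is a Carnot group of rank 2. Factoring out a hyperplane of its third layer and all higher layers gives the Engel group. So (ii) provides a counterexample $\phi_0$ on $\K_0:=\K\cap\W$.

Malcev coordinates give a measure-preserving diffeomorphism $\Sigma\times\K_0\to\W$, $(x',k)\mapsto x'k$, in which all the $W^{(j)}$ act on $k$ only. Then $\phi(x'k):=\phi_0(k)$ is a distributional solution of the single equation. It is not a broad* solution, because characteristics stay in the cosets of $\K_0$.

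\emph{Proof of {\rm(iii)}.} Characteristics of $D^u_Y$ preserve $\{p=q=0\}$, so $u$ is not a broad* solution in $\exp\g_6$. The center of $\g_6$ is $\R Z$, so every proper quotient has step at most 2. It remains to see that $\g_6$ is not $\en^2$. In $\g_6$, the vector $P$ commutes with $V_2$ and $\ad_P|_{V_1}$ has rank one. In $\en^2$, only multiples of $X$ in $V_1$ commute with $V_2$, and $\ad_X|_{V_1}$ has rank two.
\end{proof}

\begin{rem}
The second Engel splitting above is the one considered in \cite{ADD}, and its equation is \eqref{eq:burgers2}. The identities \eqref{eq:ren} are then the entropy equalities. By Proposition~\ref{prop:equiv}, the continuous weak solution $u_0$ violates them.
\end{rem}

\begin{theorem}\label{thm:reg}
If {\rm(N)} holds, then {\rm(a)--(f), (d')} and {\rm(r)} are equivalent, and $\omega$ is the intrinsic gradient. If {\rm(N)} fails, there are functions on $\W$, with constant $\omega$, that satisfy {\rm(e)} but not {\rm(c)}, and {\rm(c)} but not {\rm(b)}.
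\end{theorem}

\begin{proof}
Assume (N). By \eqref{eq:known} and Proposition~\ref{prop:equiv}, it suffices to prove (r)$\Rightarrow$(b). Fix $a_0\in U$ and let $\lambda$ be as in \eqref{eq:lambda}. If $A=W+bX_1$ satisfies $\lambda(A)>0$, then $W\chi_E+b\mu=(b-\omega_W)\mu\ge0$ over a neighborhood of $a_0$. By Lemma~\ref{lem:mono}, the forward flow of $A$ preserves $\overline E$ there.

Suppose that uniform differentiability with gradient $\omega(a_0)$ fails. Then there are $a_k,a_k'\to a_0$ such that, with $r_k:=\|g_{a_k,a'_k}\|\to0$, we have $\delta_{1/r_k}g_{a_k,a'_k}\to g$ and $\lambda(g)\ne0$. Exchanging the two sequences if necessary, we may assume $\lambda(g)>0$.

By (T2) and a dilation, there is a nonempty open set $\mathcal O$ with $\lambda>0$ on $g\mathcal O^{-1}$, whose elements are products $\exp(t_1A_1)\cdots\exp(t_nA_n)$. Here the $A_i\in V_1$ are fixed, $\lambda(A_i)>0$, and $0<t_i<1$. By Proposition~\ref{prop:semi}, the open set $g\mathcal O^{-1}$ contains a finite product $h$ of exponentials of horizontal vectors on which $\lambda>0$.

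The set $h\mathcal O$ is a neighborhood of $g$, and it involves finitely many directions and bounded times. Hence $\Phi(a_k)\,\delta_{r_k}(h\mathcal O)\subseteq\overline E$ for large $k$. Being open, this set lies in $E$. But for large $k$ it contains the graph point $\Phi(a_k')$, a contradiction.

Now let $\pi\colon\g\to\en^n$ violate (N). Realize $\en^n$ on $\R^{2n+2}$, with the identity at the origin, by
\[
Y_i=\partial_{y_i},\qquad X=\partial_x+\sum_iy_i\partial_{t_i}+\tfrac12|y|^2\partial_z.
\]
We regard $x,y_i,z$ as functions on $\G$ through $\pi$. Then $x$ is a homomorphism, $z$ is homogeneous of degree 3, and $Az=x(A)|y|^2/2$ for $A\in V_1$. Rescaling $X,T_i,Z$ by a common factor, we may assume $x(X_1)=1$.

Let $h\colon\R\to\R$ be continuous and nondecreasing with $h(0)=0$, and put $F:=x+h(z)$. Along $X_1$, the function $F$ increases at rate at least one. So $\{F=0\}$ is the graph of a continuous $\phi\colon\W\to\sL$. Graphs of this kind bound sets with constant normal, as in \cite{BLD1}. The graph contains $\exp(V_1\cap\ker x)$. Hence the only form $\lambda$ for which $\phi$ can be differentiable at $e$ is $\lambda=x$, which corresponds to $\omega_W=-x(W)$.

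\emph{{\rm(e)} does not imply {\rm(c)}.} Take $h(z)=z^{1/3}$. The graph is invariant under dilations and is not contained in $\{x=0\}$. So $\phi$ is not intrinsically differentiable at $e$. Where $x\circ\Phi\ne0$, the function $\phi$ is smooth and $D^\phi_W\phi=-WF/X_1F=-x(W)$.

Along a characteristic $\gamma$ of $D^\phi_W$ we have
\[
x(\Phi(\gamma(\sigma)))=x(\gamma(0))+\sigma x(W)+\phi(\gamma(\sigma)).
\]
This continuous function of $\sigma$ is therefore locally constant where it is nonzero, and so it is constant. Thus $(\phi\circ\gamma)'=-x(W)$, and $\phi$ is a broad solution.

\emph{{\rm(c)} does not imply {\rm(b)}.} Let $\psi$ be smooth and nondecreasing, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Take
\[
h(z):=\sum_{k\ge1}4^{-k}\psi\big(64^k(z-2^{-k})\big).
\]
This function is smooth away from $0$ and satisfies $0\le h(z)\le\frac43z^2$, so it is differentiable everywhere. Hence, for each $p\in\G$,
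\[
F(pg)-F(p)=\big(1+\tfrac12h'(z(p))|y(p)|^2\big)\,x(g)+o(\|g\|).
\]
If $p$ and $pg$ are on the graph, this gives $x(g)=o(\|g\|)$. So (c) holds with constant gradient.

Choose lifts $\hat X\in V_1$ and $\hat Z\in V_3$ of $X$ and $Z$, and put
\[
p_k:=\exp(2^{-k}\hat Z)\exp(-h(2^{-k})\hat X),\qquad g_k:=\delta_{4^{-k}}\big(\exp(\hat Z)\exp(-\hat X)\big).
\]
Since $h(2^{-k}+64^{-k})=h(2^{-k})+4^{-k}$, both $p_k$ and $p_kg_k$ lie on the graph. They tend to $e$, while $|x(g_k)|/\|g_k\|$ is a positive constant. So (b) fails.
\end{proof}

We conclude with item (4), which contains Theorem~\ref{thm:old}.

\begin{theorem}
Assume {\rm(H)}. Then {\rm(a)--(g), (d')} and {\rm(r)} are equivalent. Moreover, a continuous $\phi$ is locally intrinsic Lipschitz if and only if $D^\phi_W\phi\in L^\infty_{\rm loc}(U)$ for all $W\in H_0$.
\end{theorem}

\begin{proof}
Let $(W_j)$ be a basis of $H_0$ as in (H). Proposition~\ref{prop:step2} and linearity give (g)$\Rightarrow$(r), and the converse is trivial. By Theorem~\ref{thm:reg}, it remains to check (N).

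Suppose that $\pi$ violates (N), so that $\pi(X_1)$ has a component $c\ne0$ along $X$. Modulo $\pi(X_1)$, each $\pi(W_j)$ equals some $\sum_ib_iY_i$. Then $\pi(\Lie(X_1,W_j))$ contains the bracket $\ad^2_{\sum b_iY_i}\pi(X_1)=c|b|^2Z$ of length three, which must vanish. So $b=0$ for every $j$, and $\pi(V_1)$ is a line, which is absurd.

For the second statement we work near a given point of $U$. Suppose that $|D^\phi_{W_j}\phi|\le M$ there for all $j$, with $M>0$. Let $\gamma$ be a characteristic of $D^\phi_{\pm W_j}$ starting at $a$. By Proposition~\ref{prop:step2}, the curve $(\gamma(\sigma),\phi(a)+M\sigma)$, $\sigma\ge0$, lies in $\overline E$. By Lemma~\ref{lem:mono}, the forward flows of $A_j^\pm:=MX_1\pm W_j$ locally preserve $\overline E$.

The group $\K_j:=\exp\Lie(X_1,W_j)$ is $\R^2$ or $\mathbb H^1$. In both cases, the products $\exp(t_1A_j^+)\exp(t_2A_j^-)\exp(t_3A_j^+)$, with $t_i$ positive and bounded, cover a neighborhood $\mathcal O_j$ of $\exp X_1$ in $\K_j$. By Chow's theorem and dilations, there are $j_1,\dots,j_n$ such that any product of neighborhoods of $e$ in $\K_{j_1},\dots,\K_{j_n}$ is a neighborhood of $e$ in $\G$.

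Since $\exp X_1$ belongs to every $\K_j$, we can move these factors to the right by conjugation. Thus $\mathcal O_{j_1}\cdots\mathcal O_{j_n}$ contains an open neighborhood $\mathcal O$ of $\exp(nX_1)$. For $a$ near the given point and small $r$, the open set $\Phi(a)\,\delta_r\mathcal O$ lies in $\overline E$, hence in $E$, and so it misses the graph. Applying this to both $g_{a,a'}$ and $g_{a',a}=g_{a,a'}^{-1}$ gives the intrinsic Lipschitz condition.

Conversely, let $\phi$ be locally intrinsic Lipschitz and let $W\in H_0$. For large $M$, the points $\Phi(a)\exp(\sigma(MX_1+\theta W))$, with $|\theta|\le1$ and small $\sigma>0$, miss the graph. They form a connected set that meets $E$ at $\theta=0$, so they all lie in $E$. Lemma~\ref{lem:mono} gives $-M\mu\le W\chi_E\le M\mu$ locally. Then \eqref{eq:test} yields $|\langle D^\phi_W\phi,\xi\rangle|\le M\int|\xi|\,dw$, that is, $|D_W^\phi\phi|\le M$.
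\end{proof}

\end{document}
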